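\documentclass[prl,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,times}

\begin{document}
\title{Proof of supersolidity for the extended Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extended Bose-Hubbard model, with hopping $t$, on-site repulsion $U$ and nearest-neighbor repulsion $V>U/(2d)$, has a supersolid ground state on the hypercubic lattice in every dimension $d\ge2$. Let $g=4dtU/[\mu(2dV-U)]$, where $\mu$ is the chemical potential. For every $0<g<1$ and all sufficiently large but finite $\mu/U$, checkerboard order and off-diagonal long-range order coexist in the thermodynamic limit. The normalized structure factor is $1-g^2$, and the condensate fractions at the zone center and corner are $(1\pm g)/2$, up to errors $O[(U/\mu)^{1/16}]$ that are uniform in the volume. For $g>1$ the ground state is a uniform condensate to the same accuracy. The supersolid wedge and its slope, previously obtained from mean-field numerics, are thus derived from the many-body Hamiltonian at large filling.
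\end{abstract}

\maketitle

Does a lattice supersolid survive when all quantum fluctuations are included? A supersolid (SS) has both crystalline order and off-diagonal long-range order (ODLRO), and its standard model is the Bose-Hubbard Hamiltonian with on-site ($U$) and nearest-neighbor ($V$) repulsions~\cite{sengupta}. Using the Gutzwiller ansatz, Iskin~\cite{iskin} found that for $zV>U$, where $z=2d$, the SS fills a wide wedge of the phase diagram. His numerics suggested the slope $d\mu/d(zt)\approx2/(zV/U-1)$ for its boundary with the superfluid (SF) when $zV\gtrsim1.5U$. Related mean-field results exist at fixed density~\cite{kimura} and at large filling~\cite{large}. Quantum Monte Carlo calculations on the square lattice later found a broad SS region with a linear boundary, although a smaller one than in mean-field theory~\cite{ohgoe}.

Much less has been proved. For $V=0$, the Gutzwiller energy is exact in the limit of infinite coordination number, and the Gutzwiller functional is well understood~\cite{farhat}. Reflection positivity gives ODLRO for hard-core bosons at half filling, also with an externally imposed density modulation~\cite{rp}, but it uses a particle-hole symmetry that soft-core bosons lack. The two orders are known to coexist in a model of mean-field type~\cite{suto}. Recently, condensation was proved for the dilute three-dimensional hard-sphere gas~\cite{openai}. We know of no proof of supersolidity for the extended Bose-Hubbard model in any finite dimension.

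Here we give such a proof for all $d\ge2$ and all $zV>U$, far enough out along every ray inside the predicted wedge. We also determine both order parameters. Crystalline order follows from an operator form of the Peierls argument, which uses Dobrushin's shift~\cite{dobrushin}, the IMS localization formula~\cite{ims} and De Giorgi's device of averaging over cuts. For other quantum Peierls arguments see Ref.~\cite{peierls}. ODLRO follows from a second-moment estimate over random routes that rarely meet. This idea goes back to Refs.~\cite{bpp,paths}, and Ref.~\cite{openai} applies it to bosons by displacing particles along routes in three-dimensional space. We instead add one worldline along a route in space and imaginary time, which also works for $d=2$.

\textit{Hamiltonian}:
On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even, we consider
\begin{align}
H=&-t\sum_{\langle i,j\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)
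+\frac U2\sum_i n_i(n_i-1)\nonumber\\
&+V\sum_{\langle i,j\rangle}n_in_j-\mu\sum_i n_i ,
\end{align}
with $n_i=b_i^\dagger b_i$ and $t,U,\mu>0$. The occupancies are unrestricted, and a ground state is a state of lowest energy $E_0$ in Fock space. We put
\begin{equation}
v=\frac{zV}{U}>1,\qquad g=\frac{2zt}{\mu(v-1)},
\end{equation}
and define sublattice densities, in units of $\mu/U$, in two cases.

\textit{(I) Supersolid side ($g<1$)}:
Here $\nu_{A,B}=(1\pm\sqrt{1-g^2})/2$. There are two checkerboard patterns. The pattern $\nu^+_i$ equals $\nu_A$ on even sites and $\nu_B$ on odd sites, and $\nu_i^-$ is its translate.

\textit{(II) Superfluid side ($g>1$)}:
Here $\nu_A=\nu_B=(1+zt/\mu)/(1+v)$. The two patterns coincide, and the proofs then use only the sign $+$.

\textbf{Theorem.} \textit{Let $d\ge2$ and $v>1$, and let $J$ be a compact subset of $(0,1)\cup(1,\infty)$. There are constants $C$, $\mu_0$ and $L_0$, depending only on $d$, $v$ and $J$, with the following property. If $g\in J$, $\mu/U\ge\mu_0$ and $L\ge L_0$, then every ground state satisfies, for all sites $i$ and $j$,}
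\begin{align}
\Big|\frac{U^2}{\mu^2}\langle n_in_j\rangle-\frac12\sum_{\sigma=\pm}\nu_i^\sigma\nu_j^\sigma\Big|
&\le C\Big(\frac U\mu\Big)^{1/4},\label{eq:dlro}\\
\Big|\frac U\mu\langle b_i^\dagger b_j\rangle-\frac12\sum_{\sigma=\pm}\sqrt{\nu_i^\sigma\nu_j^\sigma}\Big|
&\le C\Big(\frac U\mu\Big)^{1/16}.\label{eq:odlro}
\end{align}

The errors depend neither on $L$ nor on the distance between $i$ and $j$. In case (I) the theorem therefore gives both long-range orders at fixed, finite couplings.

In the proof we set $U=1$ and take $\mu$ large, so that $t$ is of order $\mu$. Positive constants $c$ and $C$ depend only on $d$, $v$ and $J$, and may change from line to line. Distances are measured in the maximum norm. We write $K=H-E_0$, which is nonnegative \emph{for every particle number}. In the basis of configurations $n=(n_x)$, its diagonal elements are denoted by $\Phi(n)$. Its element for the hop $n\to n-\delta_x+\delta_y$ is $-t_{xy}(n)$, where $\delta_x$ is one particle at $x$ and
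\begin{equation}
t_{xy}(n)=t\sqrt{n_x(n_y+1)} .
\end{equation}
By the Perron-Frobenius theorem, the lowest state with a given particle number is unique and positive, and hence translation invariant. The observables in the theorem conserve particle number, so it suffices to treat one such ground state $\Psi$.

\textit{Classical energy}:
Write $H=\sum_eH_e$ as a sum over bonds, sharing each on-site term equally among $z$ bonds. In a coherent state with amplitudes $\sqrt{\mu p}$ and $\sqrt{\mu q}$ at the ends of $e$, the mean of $H_e$ is $\mu^2\varepsilon(p,q)$, where
\begin{equation}
z\varepsilon=\tfrac12(p+q-1)^2+(v-1)\big(\sqrt{pq}-\tfrac g2\big)^2+\text{const}.
\end{equation}
This is strictly convex in the variables $p+q$ and $\sqrt{pq}$, which range over $0\le2\sqrt{pq}\le p+q$. Its minimum $\varepsilon_0$ is attained exactly at $(\nu_A,\nu_B)$ and $(\nu_B,\nu_A)$.

These minima are nondegenerate. In case (I) both squares vanish and the change of variables is regular. In case (II) the Hessian of $z\varepsilon$ has eigenvalues $1+v$ and $1-v+zt/(\mu\nu_A)$, and the latter is positive for $g>1$. Moreover, $\varepsilon$ grows quadratically. The excess energy $h_e(n)=\varepsilon(n_x/\mu,n_y/\mu)-\varepsilon_0$ of the bond $e=\{x,y\}$ therefore satisfies
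\begin{gather}
c_1\min_\sigma d_e^\sigma\le h_e\le C_1\min_\sigma d_e^\sigma,\label{eq:quad}\\
d_e^\sigma=(n_x/\mu-\nu_x^\sigma)^2+(n_y/\mu-\nu_y^\sigma)^2.\nonumber
\end{gather}

The inequality $2|\psi(n)\psi(n')|\le|\psi(n)|^2+|\psi(n')|^2$ bounds $t(b_x^\dagger b_y+b_y^\dagger b_x)$ above by the diagonal operator $t_{xy}+t_{yx}\le t(2\sqrt{n_xn_y}+\sqrt{n_x}+\sqrt{n_y})$. Hence
\begin{equation}
H_e\ge\mu^2(\varepsilon_0+h_e)-C\mu^{-1/2}(\mu^2+n_x^2+n_y^2).\label{eq:bond}
\end{equation}

\textit{Local energy bounds}:
We need two operator inequalities whose errors do not grow with the volume. The first controls large occupancies.

\textbf{Lemma 1.} \textit{For every $S\subset\Lambda$, $\sum_{x\in S}n_x^2\le C(K+\mu^2|S|)$.}

\textit{Proof.} The terms of $H$ that involve no site of $S$ sum to at least $E_0$, since they give the energy of states in which $S$ is empty. For a bond $\{x,y\}$ with $x\in S$, write $b_x^\dagger b_y=P^\dagger Q$, where $P=b_x[\lambda(n_y+1)]^{1/2}$, $Q=[\lambda(n_y+1)]^{-1/2}b_y$ and $\lambda=V/t$. Then $P^\dagger Q+Q^\dagger P\le P^\dagger P+Q^\dagger Q$ gives
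\[
Vn_xn_y-t(b_x^\dagger b_y+b_y^\dagger b_x)\ge-Vn_x-t^2/V .
\]
Thus $K\ge\sum_{x\in S}[n_x(n_x-1)/2-(\mu+zV)n_x-zt^2/V]$, and each summand is at least $n_x^2/4-C\mu^2$. $\square$

The second inequality controls defects of the crystal. Let $\eta=\min(\nu_A-\nu_B,\nu_B)/5$ in case (I) and $\eta=\nu_B/5$ in case (II). Fix an integer $\ell\ge2\cdot8^{d+1}zC_1/c_1$, and take $L_0>8\ell+1$. Let $Q_x$ be the cube of radius $\ell$ about $x$, and put
\[
\Delta_x^\sigma=\Big[\sum_{y\in Q_x}(n_y/\mu-\nu_y^\sigma)^2\Big]^{1/2}.
\]
We say that $x$ has \emph{sign} $\sigma$ if $\Delta_x^\sigma<2\eta$, and that it is \emph{defective} if it has no sign. By the choice of $\eta$, the sign is unique, and two sites within distance $\ell$ cannot have opposite signs. Defective sites at distance one are joined into clusters. Let $D_x(n)$ be the cluster of $x$, which is empty if $x$ is not defective.

We use a standard parity fact. The plaquettes and one straight loop around the torus in each direction generate all cycles modulo two. So if a set $\Gamma$ of bonds meets each of these evenly, there is a function $s:\Lambda\to\{\pm\}$ that changes sign exactly across $\Gamma$.

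\textbf{Lemma 2.} \textit{For every site $x$, $\mu^2|D_x|\le C(K+\mu^{3/2})$.}

\textit{Proof.} Take $x=0$. The off-diagonal elements of $K$ are nonpositive, so it suffices to test the inequality on a finitely supported $\psi\ge0$. We locate the defects by a soft measurement, repair them, and apply $K\ge0$ to the repaired state.

(a) \emph{Measurement.} Let $\varphi(r)$ be $0$ for $r\le\eta$, $\pi/2$ for $r\ge2\eta$, and linear in between. Define a unit vector $u_x(n)$ by
\[
u_x^\sigma=\cos\varphi(\Delta_x^\sigma),\qquad
u_x^0=\sin\varphi(\min_\sigma\Delta_x^\sigma).
\]
Given $n$, each site independently receives a label $\lambda\in\{+,-,0\}$ with probability $(u_x^\lambda)^2$. A site labeled $\sigma=\pm$ has sign $\sigma$. A site labeled $0$ has $\min_\sigma\Delta_x^\sigma>\eta$. Defective sites are always labeled $0$.

Read the labels one at a time by a fixed rule, starting at the origin. Whenever a $0$ is found, all sites within distance $2\ell$ of it must also be read. If the process ends having reached distance $L/2$ from the origin, read also the $d$ straight loops through the origin, and continue by the same rule.

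An outcome $\alpha$ consists of the connected set $X$ of sites read, together with their labels. Let $B\subset X$ be the set of those labeled $0$. The loops are added only after at least $L/2$ sites have been read, so
\begin{equation}
D_0\subset B,\qquad |X|\le C(1+|B|).\label{eq:size}
\end{equation}
Let $\chi_\alpha(n)$ be the product over $X$ of the amplitudes $u_x^\lambda(n)$ of the labels found. Then $\sum_\alpha\chi_\alpha^2=1$. We put $\psi_\alpha=\chi_\alpha\psi$ and $\langle O\rangle_\alpha=\langle\psi_\alpha|O|\psi_\alpha\rangle$, without normalization.

(b) \emph{Cost of the measurement.} Expanding the square verifies the IMS formula
\begin{align}
\sum_\alpha\langle K\rangle_\alpha&-\langle\psi|K|\psi\rangle
=\frac12\sum_{n\to n'}t_{xy}(n)\psi(n)\psi(n')\nonumber\\
&\times\sum_\alpha[\chi_\alpha(n)-\chi_\alpha(n')]^2,\label{eq:ims}
\end{align}
where the first sum on the right is over all hops $n'=n-\delta_x+\delta_y$. A hop on the bond $e$ changes $u_w$ only for $w$ in the set $N_e$ of sites within distance $\ell$ of $e$, and there by at most $C/\mu$.

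Change these vectors one at a time. Replacing $u_w$ by $u_w'$ changes the vector $(\chi_\alpha)_\alpha$ by a squared norm equal to $|u_w-u'_w|^2$ times the probability that $w$ is read. Indeed, the squared amplitudes of all later readings sum to one. That probability is at most the probability that $X$ meets $N_e$, which does not depend on the vectors inside $N_e$. By the triangle inequality,
\[
\sum_\alpha[\chi_\alpha(n)-\chi_\alpha(n')]^2\le\frac C{\mu^2}\sum_{\alpha:\,X\cap N_e\ne\emptyset}\chi_\alpha(n)^2 .
\]
By symmetry in $n$ and $n'$, the right side of Eq.~(\ref{eq:ims}) does not decrease when $\psi(n)\psi(n')$ is replaced by $\psi(n)^2$. Now use $t_{xy}\le C(\mu^2+n_x^2+n_y^2)$, and apply Lemma 1 to each $\psi_\alpha$, with $S$ the set of sites within distance $\ell+1$ of $X$. The right side is then at most $C\mu^{-2}\sum_\alpha\langle K+\mu^2|X|\rangle_\alpha$. For large $\mu$ this gives
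\begin{equation}
\sum_\alpha\langle K\rangle_\alpha\le2\langle\psi|K|\psi\rangle+C\sum_\alpha\langle1+|B|\rangle_\alpha .\label{eq:cost}
\end{equation}

(c) \emph{Repair.} Fix $\alpha$ with $\psi_\alpha\ne0$ and $B\ne\emptyset$. For $x\in X$ let $\sigma_x$ be the label, with $0$ replaced by $+$. Let $\Gamma$ be the set of bonds inside $X$ across which $\sigma$ changes. Each such bond has an end in $B$, so every plaquette containing it lies in $X$. Thus $\Gamma$ meets all plaquettes evenly. It also meets one straight loop in each direction evenly, since $X$ either avoids $d$ such loops or contains them. The parity fact gives a function $s$. Since $X$ is connected, we may choose $s=\sigma$ on $X$.

For $r\in\{\ell,\dots,2\ell-1\}$, let $Z$ be the set of sites within distance $r$ of $B$, and let $S_r$ be the shell at distance $r+1$. Both lie in $X$. For $x\notin Z$, put $\bar x=x$ if $s_x=+$ and $\bar x=x+(1,0,\dots,0)$ if $s_x=-$. The function $s$ is constant across bonds that do not touch $Z$. Hence $x\mapsto\bar x$ is injective and maps these bonds to bonds, which we call \emph{kept}. Also $\nu_x^{s_x}=\nu^+_{\bar x}$.

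Call the other bonds \emph{new}. Their number equals the number of bonds touching $Z$. Let $Y$ consist of the image of $S_r$ and the $|Z|$ sites that are not images. Both ends of a new bond lie in $Y$, because all $z$ bonds at $\bar x$ are kept when $x$ has no neighbor in $Z$.

Let $R=\lceil\sqrt\mu\rceil$. Let $\zeta_y$ range over $\{0,\dots,R-1\}$ for $y\in Y$, with $\zeta_y=0$ elsewhere. Define a configuration $m(n,\zeta)$ by $m_{\bar x}=n_x+\zeta_{\bar x}$ on images and $m_y=\lfloor\mu\nu_y^+\rfloor+\zeta_y$ on the remaining sites. The repaired state is
\[
\psi'(m)=\Big[R^{-|Y|}\sum_{(n,\zeta):\,m(n,\zeta)=m}\psi_\alpha(n)^2\Big]^{1/2},
\]
and it has the same norm as $\psi_\alpha$. Suppose some preimages $(n,\zeta)$ of $m$ are paired injectively with preimages $(n',\zeta')$ of $m'$. Then the Cauchy-Schwarz inequality gives
\begin{equation}
\psi'(m)\psi'(m')\ge R^{-|Y|}\sum_{\rm pairs}\psi_\alpha(n)\psi_\alpha(n').\label{eq:pair}
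\end{equation}

For a kept bond $\{\bar x,\bar y\}$, pair $(n,\zeta)$ with $(n-\delta_x+\delta_y,\zeta)$. Since $t_{\bar x\bar y}(m)\ge t_{xy}(n)$, Eq.~(\ref{eq:pair}) shows that its hopping energy in $\psi'$ is at most that of $\{x,y\}$ in $\psi_\alpha$. Its diagonal energy changes only if $x$ or $y$ is in $S_r$, and then by at most $CR(\mu+n_x+n_y)\le C\mu^{-1/2}(\mu^2+n_x^2+n_y^2)$.

For a new bond $e=\{x,y\}$, pair $(n,\zeta)$ with $(n,\zeta-\delta_x+\delta_y)$. This is allowed for all but a fraction $2/R$ of the $\zeta$. Since $m_x,m_y\le C\mu$, the energy of $e$ in $\psi'$ is at most the $\zeta$-average of $\langle\mu^2[\varepsilon_0+h_e(m)]+C\mu^{3/2}\rangle_\alpha$. By Eq.~(\ref{eq:quad}), the sum of $h_e(m)$ over new bonds is at most $2zC_1I_r+C|X|/\mu$, where
\[
I_r=\sum_{x\in S_r}(n_x/\mu-\nu_x^{s_x})^2 .
\]

The bonds touching $Z$ have been removed, and their energy in $\psi_\alpha$ is bounded below by Eq.~(\ref{eq:bond}). The terms $\varepsilon_0$ cancel against those of the new bonds. Bounding the errors by Lemma 1, we find for large $\mu$
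\begin{align}
0\le\langle\psi'|K|\psi'\rangle\le{}&\langle2K+C\mu^{3/2}|X|\rangle_\alpha\nonumber\\
&-\mu^2\Big\langle\sum_{e\subset Z}h_e-2zC_1I_r\Big\rangle_\alpha .\label{eq:repair}
\end{align}

(d) \emph{Net gain.} Choose a maximal subset of $B$ with mutual distances larger than $2\ell$, and let $M$ be its size. Then $|B|\le(4\ell+1)^dM$. The $M$ cubes $Q_x$ about these points are disjoint and lie in $Z$.

On the support of $\psi_\alpha$, each of these cubes contributes at least $c_1\eta^2$ to $\sum h_e$. This is clear if one of its bonds has $\min_\sigma d_e^\sigma\ge\eta^2$. Otherwise each bond selects a sign, and bonds sharing a site select the same sign $\sigma$. The contribution is then at least $c_1(\Delta_x^\sigma)^2\ge c_1\eta^2$.

Next choose a maximal subset of $\bigcup_rS_r$ with mutual distances larger than $\ell$. Each of its points is within $4\ell$ of one of the $M$ points, so there are at most $8^dM$ of them. Their cubes $Q_y$ cover the shells. All shell sites in $Q_y$ have the sign of $y$, so together they contribute at most $4\eta^2$ to $\sum_rI_r$. The average of $2zC_1I_r$ over the $\ell$ values of $r$ is therefore at most $8^{d+1}zC_1\eta^2M/\ell\le c_1\eta^2M/2$.

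Averaging Eq.~(\ref{eq:repair}) over $r$ now gives
\[
c\mu^2\langle|B|\rangle_\alpha\le\langle2K+C\mu^{3/2}(1+|B|)\rangle_\alpha ,
\]
which also holds when $B$ is empty. Sum over $\alpha$, use Eq.~(\ref{eq:cost}), and absorb the terms $C\mu^{3/2}|B|$ on the left. Since $D_0\subset B$, the lemma follows. $\square$

\textit{Crystalline order}:
Sample $n$ with probability $\Psi(n)^2$. Since $K\Psi=0$, the lemmas give $\langle n_x^2\rangle\le C\mu^2$ and $\langle|D_0|\rangle\le C\mu^{-1/2}$. Fix a shortest lattice path from $i$ to $j$, and let $k_x$ be the number of steps from its site $x$ to the nearer end. We claim that $i$ and $j$ have the same sign if $|D_x|\le k_x/d$ all along the path.

The ends are then not defective. Assign $+$ to defective sites, so that each bond across which the sign changes has exactly one defective end. For a cluster $D_x$ met by the path, let $\Gamma$ be the set of such bonds touching it. The defective corners of a plaquette belong to a single cluster, so $\Gamma$ meets each plaquette evenly.

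The cluster lies in the cube of radius $|D_x|-1$ about $x$, while the distances from $x$ to $i$ and $j$ lie between $k_x/d$ and $L/2$. The complement of this cube is therefore connected, and it contains $i$, $j$ and a straight loop in each direction. By the parity fact, the path crosses $\Gamma$ an even number of times. Summing over clusters proves the claim. Consequently, $i$ and $j$ have a common sign except with probability
\begin{equation}
2\sum_{k\ge0}\mathbb P(|D_0|>k/d)=2d\langle|D_0|\rangle\le C\mu^{-1/2}.\label{eq:sign}
\end{equation}

In case (I), a unit translation exchanges the two signs. Applying Eq.~(\ref{eq:sign}) to neighbors shows that each sign has probability $1/2+O(\mu^{-1/2})$.

Let $a_x$ be the distance from $n_x/\mu$ to $\{\nu_A,\nu_B\}$. A coherent trial state gives $E_0\le dL^d\mu^2\varepsilon_0$. Equations~(\ref{eq:quad}) and~(\ref{eq:bond}) and translation invariance then give $\langle a_x^2\rangle\le C\mu^{-1/2}$. When $i$ and $j$ have the common sign $\sigma$, we have $|n_i/\mu-\nu_i^\sigma|=a_i$, and likewise at $j$. On the exceptional event we use $n_x/\mu\le\nu_A+a_x$. This proves Eq.~(\ref{eq:dlro}). In the same way,
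\begin{equation}
\frac1\mu\big\langle\sqrt{(n_i+1)n_j}\big\rangle=\frac12\sum_\sigma\sqrt{\nu_i^\sigma\nu_j^\sigma}+O(\mu^{-1/4}),\label{eq:amp}
\end{equation}
which implies Eq.~(\ref{eq:odlro}) for $i=j$.

\textit{Off-diagonal order}:
Let $A_x|n\rangle=|n+\delta_x\rangle$. This is an isometry, and $b_x^\dagger=\sqrt{n_x}A_x$. We show that $A_x\Psi$ is almost independent of $x$.

A \emph{route} is a sequence of sites $\gamma_0,\dots,\gamma_{dL}$ in which consecutive sites are equal or nearest neighbors. Step $k$ is an \emph{encounter} of two routes $\gamma$ and $\gamma'$ if $\gamma_{k-1}$ and $\gamma'_{k-1}$ are within distance $3$. The next lemma is a version of the unpredictable paths of Ref.~\cite{bpp}, with both ends fixed.

\textbf{Lemma 3.} \textit{For any $i$ and $j$ there is a random route from $i$ to $j$ such that the number $\mathcal N$ of encounters of two independent copies satisfies $\mathbb E(1+\epsilon)^{\mathcal N}\le1+C\epsilon$ for $0\le\epsilon\le c$.}

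\textit{Proof.} Lift $i$ and $j$ to $\mathbb Z^d$ with $|j-i|\le L/2$. For $0\le k\le L$ put
\[
y(k)=i+\frac kL(j-i)+\frac1{20}\sum_{\lambda,m}\lambda^{2/3}\beta_{\lambda m}\Big(1-\Big|\frac k\lambda-m\Big|\Big)_+ .
\]
Here $\lambda=1,2,4,\dots$, the integer $m$ satisfies $1\le m\le L/\lambda-1$, and the $\beta_{\lambda m}$ are independent and uniform in $[-1,1]^d$. Then $y(0)=i$ and $y(L)=j$. Each coordinate has speed at most $\frac12+\frac1{10}\sum_\lambda\lambda^{-1/3}<1$. We join $\lfloor y(k)\rfloor$ to $\lfloor y(k+1)\rfloor$ in $d$ steps, one coordinate at a time, and project to the torus. An encounter during these steps implies the event $\mathcal E_k$ that $y(k)$ and its independent copy are within distance $7$ on the torus.

Let $k'<k<L$, and put $r=\min(k-k',L-k)$. If $r\ge2$, choose $\lambda$ with $r/4<\lambda\le r/2$, and let $m$ be an integer nearest to $k/\lambda$. The corresponding tent function vanishes up to time $k'$ and is at least $1/2$ at time $k$. Given all other coefficients of both copies, $y(k)$ is uniform in a cube of side at least $\lambda^{2/3}/20$. Thus, conditionally on both paths up to time $k'$, the probability of $\mathcal E_k$ is at most $Cr^{-2d/3}$. This is trivially true for $r=1$.

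Since $2d/3>1$, the sum of these bounds over $k$ is bounded uniformly in $k'$ and $L$. Successive conditioning gives $\sum_{k_1<\dots<k_p}\mathbb P(\mathcal E_{k_1}\cap\dots\cap\mathcal E_{k_p})\le C^p$. With $1+\epsilon'=(1+\epsilon)^d$, we obtain $\mathbb E(1+\epsilon)^{\mathcal N}\le\mathbb E\prod_k(1+\epsilon'1_{\mathcal E_k})\le\sum_{p\ge0}(C\epsilon')^p$. $\square$

\textbf{Lemma 4.} \textit{Let $\theta=\mu^{-9/8}$ and $T=dL\theta$. For all $i$ and $j$,}
\[
G_{ij}\equiv\langle A_j\Psi|e^{-TK}|A_i\Psi\rangle\ge1-C\mu^{-1/8}.
\]

\textit{Proof.} (a) \emph{Adding a worldline.} A history $\omega=(\omega_\tau)_{0\le\tau\le T}$ is a piecewise constant configuration with finitely many hops. Let $d\omega$ denote summation over the sequence of configurations and integration over the ordered hop times. Put
\[
W(\omega)=e^{-\int_0^T\Phi(\omega_\tau)d\tau}\prod_{\rm hops}t_{xy}(n),
\]
where $n$ is the configuration just before the hop. By the Dyson series, $\int W\,d\omega$ with fixed ends is the matrix element of $e^{-TK}$. Hence $\Psi(\omega_0)W(\omega)\Psi(\omega_T)d\omega$ is a probability measure.

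Sample a history from this measure, and independently a route $\gamma$ from Lemma 3. Divide $[0,T]$ into $dL$ windows of length $\theta$. Let a tagged particle $\xi(\tau)$ follow the route: if $\gamma_k\ne\gamma_{k-1}$, it jumps at a uniform time in the second half of window $k$. Adding $\delta_\xi$ to the history gives a history with one more particle. Its probability density is
\[
p(\omega)=\Omega(\omega)\,\mathbb E_\gamma\sum_\xi(2/\theta)^{|\xi|}W(\omega-\delta_\xi),
\]
where $\Omega(\omega)=(A_i\Psi)(\omega_0)(A_j\Psi)(\omega_T)$ and $|\xi|$ is the number of jumps. The sum is over the tagged paths that follow $\gamma$ as described, whose jumps are hops of $\omega$, and for which $\omega-\delta_\xi\ge0$ at all times.

We have $\int p\,d\omega=1$ and $\int\Omega W\,d\omega=G_{ij}$. The Cauchy-Schwarz inequality on the set $\Omega>0$ gives
\begin{equation}
\frac1{G_{ij}}\le\int\frac{p^2\,d\omega}{\Omega W}
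=\mathbb E_{\gamma,\gamma'}\langle A_j\Psi|\mathcal T_{dL}\cdots\mathcal T_1|A_i\Psi\rangle .\label{eq:second}
\end{equation}
The elements of the matrix $\mathcal T_k$ are the integrals, over histories in window $k$ with fixed ends, of
\begin{equation}
\sum_{\xi,\xi'}\Big(\frac2\theta\Big)^{|\xi|+|\xi'|}\frac{W(\omega-\delta_\xi)W(\omega-\delta_{\xi'})}{W(\omega)},\label{eq:ratio}
\end{equation}
with all quantities restricted to that window.

(b) \emph{No encounter.} The two tags stay at distance at least two. Since $\Phi$ is quadratic and couples only equal or neighboring sites,
\[
\Phi(n-\delta_\xi)+\Phi(n-\delta_{\xi'})-\Phi(n)=\Phi(n-\delta_\xi-\delta_{\xi'}).
\]
No bond touches both tags, so for each hop the amplitude in the denominator of Eq.~(\ref{eq:ratio}) cancels one in the numerator. The ratio of weights is therefore exactly $W(\omega-\delta_\xi-\delta_{\xi'})$. The two nonnegativity conditions together say that $\omega-\delta_\xi-\delta_{\xi'}$ is a history. Integrating over it and over the jump times of the tags gives
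\[
\mathcal T_k=A_{\gamma_k}A_{\gamma'_k}e^{-\theta K}A_{\gamma_{k-1}}^\dagger A_{\gamma'_{k-1}}^\dagger .
\]
Since $K\ge0$ for every particle number, $\|\mathcal T_k\|\le1$.

(c) \emph{Encounter.} Removing a particle never increases a hop amplitude. In the ratio of weights, a hop used by neither tag thus contributes at most $t_{xy}(n)$, and a hop used by one tag at most $1$. A hop used by both contributes $1/t_{xy}(n)$.

Removing a particle at $x$ lowers $\Phi$ by at most $n_x+V\sum_{y\sim x}n_y$, where $y$ runs over the neighbors of $x$. The potential in Eq.~(\ref{eq:ratio}) is therefore at least $\Phi-w$. Here $w=2(1+V)\sum n_x$, summed over the sites within distance $5$ of $\gamma_{k-1}$. From $n_x\le\mu+n_x^2/\mu$ and Lemma 1 we get $w\le C_2\mu+K/2$ for large $\mu$, so
\[
K'\equiv K-w+C_2\mu\ge K/2\ge0 .
\]

Fix the jump times of the tags and sum over all other hops. The resulting nonnegative matrix is bounded, element by element, by $e^{C_2\mu\theta}$ times a product of the contractions $e^{-\tau K'}$ and $A_yA_x^\dagger$. A shared hop carries the additional diagonal factor $t_{xy}^{-1}$, taken to be zero when $n_x=0$. Such a bound on the elements also bounds the norm.

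Distinct jump times have total weight one. A shared hop has total weight $(2/\theta)^2(\theta/2)$, and it occurs at least $\theta/2$ after the start of the window. Hence
\begin{equation}
\|\mathcal T_k\|\le e^{C_2\mu\theta}\Big[1+\frac2\theta\sup_{\tau\ge\theta/2}\|t_{xy}^{-1}e^{-\tau K'}\|\Big],\label{eq:near}
\end{equation}
where the second term is present only if both routes step from $x$ to $y$.

We always have $t_{xy}^{-1}\le1/t\le C/\mu$. If $x$ is not defective, then $n_x,n_y\ge c\mu$ and $t_{xy}^{-1}\le C/\mu^2$. By Lemma 2,
\[
t_{xy}^{-2}\le C\mu^{-4}(1+\mu^2|D_x|)\le C\mu^{-4}(K'+\mu^{3/2}).
\]
Since $K'e^{-2\tau K'}\le1/\tau\le2\mu^{9/8}$, the supremum in Eq.~(\ref{eq:near}) is at most $C\mu^{-5/4}$. With $\theta=\mu^{-9/8}$ we obtain $\|\mathcal T_k\|\le1+C\mu^{-1/8}$.

Equation~(\ref{eq:second}) and Lemma 3 now give $1/G_{ij}\le\mathbb E(1+C\mu^{-1/8})^{\mathcal N}\le1+C\mu^{-1/8}$. $\square$

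Since $e^{-TK}$ is a contraction, $\|A_j\Psi-e^{-TK}A_i\Psi\|^2\le2-2G_{ij}$. Using this once for $j$ and once for $j=i$, we find
\[
\|A_j\Psi-A_i\Psi\|\le C\mu^{-1/16}.
\]
For $i\ne j$ we have $\langle b_i^\dagger b_j\rangle=\langle A_j\Psi|\sqrt{n_in_j}|A_i\Psi\rangle$, and $\|\sqrt{n_in_j}A_i\Psi\|\le C\mu$ by Lemma 1. Replacing $A_j\Psi$ by $A_i\Psi$ gives
\[
\langle b_i^\dagger b_j\rangle=\big\langle\sqrt{(n_i+1)n_j}\big\rangle+O(\mu^{15/16}).
\]
Together with Eq.~(\ref{eq:amp}), this proves Eq.~(\ref{eq:odlro}) and completes the proof of the theorem.

\textit{Phase diagram}:
We restore $U$, and let $N$ be the mean particle number. With $\boldsymbol\pi=(\pi,\dots,\pi)$, the normalized structure factor and the condensate fractions are
\begin{align*}
\mathcal S&=\frac1{N^2}\sum_{i,j}\cos[\boldsymbol\pi\cdot(i-j)]\langle n_in_j\rangle,\\
F_{\mathbf k}&=\frac1{NL^d}\sum_{i,j}\cos[\mathbf k\cdot(i-j)]\langle b_i^\dagger b_j\rangle .
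\end{align*}
For $g<1$ we sum Eqs.~(\ref{eq:dlro}) and~(\ref{eq:odlro}), using $\nu_A+\nu_B=1$ and $2\sqrt{\nu_A\nu_B}=g$. The filling is $\mu/(2U)$ to leading order, and
\begin{equation}
\mathcal S=1-g^2,\quad F_{\mathbf 0}=\frac{1+g}2,\quad F_{\boldsymbol\pi}=\frac{1-g}2,\label{eq:order}
\end{equation}
each up to $C(U/\mu)^{1/16}$, uniformly in $L$. For large fixed $\mu/U$, all three stay bounded away from zero as $L\to\infty$. Thus, for any $\epsilon>0$, every ground state in the region
\[
\epsilon\le\frac{2zt}{\mu(zV/U-1)}\le1-\epsilon
\]
is a SS once $\mu/U$ exceeds a threshold depending only on $d$, $v$ and $\epsilon$. In particular, the SS exists at arbitrarily large $t/U$.

For $g>1$ the same sums give $\mathcal S=0$ and $F_{\mathbf 0}=1$, with the same errors. If we let $L\to\infty$ and then $\mu/U\to\infty$ along a ray, the normalized crystalline order therefore sets in exactly at
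\begin{equation}
\frac{\mu}{zt}=\frac{2}{zV/U-1}.\label{eq:line}
\end{equation}
This is the slope suggested in Ref.~\cite{iskin}. It holds for the exact ground state in every $d\ge2$, and for all $zV>U$.

\textit{Experimental realization}:
The case $d=2$ is the geometry proposed for dipolar gases in Ref.~\cite{iskin}. The fractions $F_{\mathbf 0}$ and $F_{\boldsymbol\pi}$ are the weights of two peaks in the quasimomentum distribution, and $\mathcal S$ is measured by Bragg scattering. Eliminating $g$ from Eq.~(\ref{eq:order}) gives $\mathcal S=4F_{\mathbf 0}F_{\boldsymbol\pi}$ at large filling, which can be tested without knowing the couplings. Dipolar tails, a trap and nonzero temperature lie outside the theorem.

\textit{Conclusions}:
We have proved that crystalline order and ODLRO coexist in the ground state of the extended Bose-Hubbard model for $d\ge2$ and $zV>U$, in a region that asymptotically fills the wedge bounded by Eq.~(\ref{eq:line}). The density and one-body correlations approach their classical values uniformly in distance and volume. We have not estimated the threshold $\mu_0$, so the theorem says nothing about the low fillings simulated in Ref.~\cite{ohgoe}. For $g>1$ it shows that $\mathcal S$ tends to zero with $U/\mu$. Whether $\mathcal S$ vanishes identically there at finite filling, and what happens at $g=1$, are not settled by our argument.

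\end{document}
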